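\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\vt}{\vartheta}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Energy equality and continuity of the energy]{The Gluing Problem for the Navier--Stokes Energy Equality and the Critical H\"older Exponent $1/2$}
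\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much continuity of the kinetic energy implies the energy equality for the 3D Navier--Stokes equations with force in $L^2\dot H^{-1}$. The modulus $\tau^{1/2}\log^2(1/\tau)$ suffices for every weak solution in the energy class. A larger power of the logarithm does not. Our counterexample is a suitable Leray--Hopf solution with an arbitrarily small force. It satisfies the energy equality on the closure of every interval of regularity, yet it loses almost all of its energy on a Cantor set of times.
\end{abstract}

\maketitle

\section{Introduction}

We study the Navier--Stokes system on $\R^3$ with unit viscosity,
\begin{equation}\label{e:NS}
\p_t u+u\cdot\n u-\Delta u=-\n p+f,\qquad \n\cdot u=0 .
\end{equation}
The force belongs to $L^2\dot H^{-1}$, the dual of the dissipation norm. Write $E(t)=\frac12\|u(t)\|_2^2$ for the kinetic energy and
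\begin{equation}\label{e:defect}
D(t)=E(0)-E(t)-\int_0^t\|\n u\|_2^2\,ds+\int_0^t\langle f,u\rangle\,ds
\end{equation}
for the energy defect. Leray's construction \cite{Leray} gives weak solutions in $L^\infty L^2\cap L^2H^1$ with $D(t)\ge D(s)$ for all $t\ge s$, when $s=0$ and for a.e.\ $s>0$. The energy equality is the statement $D\equiv0$.

Most known conditions for equality measure the size of $u$. These include the class $L^4L^4$ of Lions \cite{Lions}, its extension by Shinbrot \cite{Shinbrot}, and the Onsager-type classes of \cite{CET,DR,CCFS}. Leslie and Shvydkoy \cite{LS} combined $L^qL^p$ bounds with the dimension of the singular set, and obtained their strongest results at the first blowup time. Equality also holds at a Type-I blowup \cite{LS2,CL1}. In the opposite direction, Cheskidov and Luo \cite{CL2} constructed solutions with an energy defect at a single time, using forces outside $L^2\dot H^{-1}$. The singular forced solutions of Galdi and Gazzola \cite{GG} retain the energy equality.

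Passing from one blowup time to the whole life of a solution is a separate problem, raised in \cite[Section 4]{LS}. If equality holds on every interval of regularity, endpoints included, does it hold globally? More generally, how continuous must $E$ be before $D$ is forced to vanish? In this paper we answer the first question for \eqref{e:NS}, and the second up to the power of a logarithm.

\begin{theorem}\label{t:pos}
Let $u\in C_w([0,T];L^2)\cap L^2H^1$ be a weak solution of \eqref{e:NS} with $f\in L^2\dot H^{-1}$. If
\begin{equation}\label{e:mod}
|E(t)-E(s)|\le C|t-s|^{1/2}\log^\kappa\Big(2+\frac1{|t-s|}\Big)
\end{equation}
holds with $\kappa=2$, then $D\equiv0$.
\end{theorem}

No energy inequality is assumed here. In particular, an unforced solution with a smooth, non-monotone energy profile, such as those in \cite{BV}, never belongs to $L^2H^1$. For unforced Leray--Hopf solutions the case $\kappa=0$ already follows from the Leray--Scheffer theorem \cite{Scheffer} that the singular times form an $\mathcal H^{1/2}$-null set. See \cite{ChoeLewis} for a logarithmic refinement of partial regularity.

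Our main result says that the exponent $1/2$ is optimal and that gluing fails.

\begin{theorem}\label{t:main}
There is an absolute constant $\kappa$ with the following property. For every $\eta>0$ there exist a force with $\|f\|_{L^2\dot H^{-1}}\le\eta$, a suitable Leray--Hopf solution $u\in C([0,T];L^2)$ of \eqref{e:NS}, and a Cantor set $\Sigma\subset(0,T)$ carrying a probability measure $\mu$ without atoms, such that:
\begin{enumerate}
\item[(i)] $u$ is continuous from $[0,T]\setminus\Sigma$ to every $H^k$, and locally bounded outside $\{0\}\times\Sigma$;
\item[(ii)] $D(t)=\mu([0,t])$, while $|E(0)-1|\le\eta$ and $E(T)=0$;
\item[(iii)] $E$ satisfies \eqref{e:mod}, so $E\in C^\alpha$ for every $\alpha<1/2$;
\item[(iv)] $u\in L^qL^p$ whenever $\frac3p+\frac1q>1$ and $2\le p<\infty$.
\end{enumerate}
Thus the energy equality holds on the closure of each interval of regularity and fails on $[0,T]$.
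\end{theorem}

By (iv), $u$ lies in $L^\infty L^p$ for $2<p<3$ and in $L^qL^3$ for $6<q<\infty$. Each of these conditions implies equality at the first blowup time in \cite[Theorem 1.1]{LS}. So they do not extend to general singular sets once a force is allowed.

Theorem \ref{t:pos} includes the case $f=0$, but our counterexample needs its force, which is rough near $\{0\}\times\Sigma$. We do not decide whether the energy equality can fail when $f=0$.

The solution is built from thin jets that travel toward the origin. A jet passes its energy to a thinner and faster jet by elastic collisions. It then splits into two halves, one of which waits for the other. During a collision, neighboring layers exchange momentum through a stress perpendicular to the shear. Such a stress does no work. The key point, Lemma \ref{l:waves}, is that across a sharp interface it can be produced at almost no cost in force or dissipation.

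Several ingredients come from elsewhere. Realizing a stress by oscillations is the basic step of convex integration \cite{DLS}, and our time corrector is of the type used in \cite{BV}. Shear-amplified pulses at the viscous frequency, on a slender axisymmetric background, appear in OpenAI's forced blowup construction; see \cite{LeiRen}. The amplification used here is Orr's \cite{Orr}. The picture of colliding layers goes back to Shnirelman \cite{Shnirelman}, and our mass ratio comes from Galperin's billiard \cite{Galperin}. Scheffer \cite{Scheffer2} built Cantor singular sets for the Navier--Stokes inequality.

Section \ref{s:setup} fixes the setting. Theorem \ref{t:pos} is proved in Section \ref{s:pos}. Section \ref{s:jets} treats the motion of jets at one scale, and Section \ref{s:cantor} combines the scales to prove Theorem \ref{t:main}.

\section{Setup}\label{s:setup}

Weak solutions are tested against divergence-free fields, and $\PP$ is the Leray projector. We write $\|\cdot\|_{-1}$ for the norm of $\dot H^{-1}(\R^3)$. As in \cite{CKN}, a solution is \emph{suitable} if
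\begin{equation}\label{e:local}
\iint \frac{|u|^2}{2}(\p_t\varphi+\Delta\varphi)+\Big(\frac{|u|^2}2+p\Big)u\cdot\n\varphi-|\n u|^2\varphi\,dx\,dt+\int\langle f,\varphi u\rangle\,dt\ge0
\end{equation}
for all nonnegative $\varphi\in C_c^\infty(\R^3\times(0,T))$.

The rest of this section prepares the construction. Let $K$ be a large constant, let $\de>0$ be small depending on $K$, and put
\[
R=\de^{-K},\qquad \e=\de^6,\qquad L=\e R .
\]
These are the speed, travel time and length of a jet. Its energy is of order $R^2L$. We may assume $\log L\le\de^{-1/100}$. In cylindrical coordinates $(r,\vt,x_3)$ we set
\[
a=r^2/2,\qquad z=x_3/L,\qquad\text{so that}\quad dx=L\,da\,d\vt\,dz .
\]
The notation $X=O^*(Y)$ means $|X|\le C\de^{-C}Y$, with $C$ independent of $\de$ and $K$.

\begin{definition}
An axisymmetric field is \emph{tame} if it is supported in $\{1\le a\le\de^{-C},\ |z|\le2\}$ and its cylindrical components have $(a,z)$-derivatives of each fixed order of size $O^*(1)$. A force $g$ is \emph{negligible} if $\|\PP g\|_{-1}^2=O^*(RL)$ at each time. The \emph{cost} of a field $u$ on a time interval $I$ is
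\[
\frac1{R^2L}\int_I\|\n u\|_2^2+\|\PP(\p_tu+u\cdot\n u)\|_{-1}^2\,dt .
\]
\end{definition}

The cost controls the force required in \eqref{e:NS}, because $\|\Delta u\|_{-1}=\|\n u\|_2$. Over a time $O^*(1)$, a negligible force costs $O^*(R^{-1})$. This is less than $\de$ once $K$ is fixed large enough.

\begin{lemma}\label{l:norm}
Let $g$ be supported in $\{|z|\le2,\ r\le\varrho\}$, where $1\le\varrho\le L$. Then
\begin{equation}\label{e:n1}
\|g\|_{-1}^2\le C\varrho^2\log L\,\|g\|_2^2 .
\end{equation}
If also $g=0$ for $r<1$ and $|g|\le G(a,z)$, then
\begin{equation}\label{e:n2}
\|g\|_{-1}^2\le CL\log L\,\sup_z\Big(\int G\,da\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For a test function $\varphi$ and $r\le L\le r'\le2L$, Cauchy--Schwarz along a ray gives
\[
|\varphi(r)|^2\le2|\varphi(r')|^2+2\log(2L/r)\int_0^\infty|\p_r\varphi|^2\,da .
\]
Average over $r'$, and use $L^{-2}\int_{|x|\le4L}|\varphi|^2\le C\|\n\varphi\|_2^2$. We get $|\varphi|^2\le\log(4L/r)\,\Phi(\vt,x_3)$, where $\iint_{|z|\le2}\Phi\,d\vt\,dx_3\le C\|\n\varphi\|_2^2$. Both bounds follow by duality.
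\end{proof}

For a tangential vector field $\tau=\tau_\vt e_\vt+\tau_3e_3$, define
\[
\cD\tau=r^{-2}\p_r(r^2\tau_\vt)\,e_\vt+r^{-1}\p_r(r\tau_3)\,e_3 .
\]
When $\tau$ is axisymmetric, this is the divergence of a tensor of size $C|\tau|$. Hence $\|\cD\tau\|_{-1}\le C\|\tau\|_2$. We will use two rules.
\begin{enumerate}
\item[(N1)] A vector field of size $O^*(R^{1/2})$ supported in $\{a\le\de^{-C},|z|\le2\}$ is negligible. So is the divergence of a tensor with this size and support.
\item[(N2)] If $G$ is a tame symmetric tensor, then $R\dv G-R\,\cD(G_{r\vt}e_\vt+G_{r3}e_3)$ is negligible.
\end{enumerate}
The first follows from \eqref{e:n1}. The difference in (N2) consists of $x_3$-derivatives of size $O^*(1)$ and a term $Rge_r$ with $g$ tame. The latter equals $-R\n\int_r^\infty g+O^*(1)$.

\begin{lemma}\label{l:slender}
Let $V=r\Omega e_\vt+we_3$ be tame at each time, and let $u=\PP(RV)=RV+\n\pi$. Then $\n\pi=O^*(1)$ for $a\le\de^{-C}$. Up to a negligible force,
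\begin{equation}\label{e:slender}
\p_tu+u\cdot\n u=R\big(\p_tV+\e^{-1}\cN(V)\big),
\end{equation}
where
\[
\cN(V)=w\,\p_zV+v\,\p_aV+\frac{v\Omega}{r}e_\vt-\Big(\p_z\int_a^\infty\Omega^2\Big)e_3,\qquad v=-\int_0^a\p_zw .
\]
\end{lemma}

\begin{proof}
We have $\Delta\pi=-\e^{-1}\p_zw$. The Newtonian potential of a tame function is $O^*(1)$, so $\p_3^j\pi=O^*(L^{-j})$. Integrating the equation over a disk gives
\[
r\p_r\pi=\e^{-1}v-\int_0^a\p_3^2\pi\,da .
\]
In particular $\n\pi=O^*(1)$ and $\p_3\n\pi=O^*(L^{-1})$ for $a\le\de^{-C}$. Modulo gradients,
\[
u\cdot\n u=R^2(w\p_3V-r\Omega^2e_r)+R\big(\n\pi\cdot\n V+\Omega\,\p_r\pi\,e_\vt+w\,\p_3\n\pi\big).
\]
Also $-r\Omega^2e_r=\n\int_a^\infty\Omega^2-e_3\p_3\int_a^\infty\Omega^2$. Since $R/L=\e^{-1}$, the terms missing from \eqref{e:slender} are $O^*(1)$, and (N1) applies.
\end{proof}

\section{Energy equality under a modulus of continuity}\label{s:pos}

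In this section we prove Theorem \ref{t:pos}. Constants may depend on $u$, $f$ and $T$. It is enough to show $D(T)=0$. We split time into intervals of length $4^{-n}T$. Where the dissipation is small we estimate the energy flux, and elsewhere we use \eqref{e:mod}.

\subsection{The flux}
Let $u_{\le n}$ and $u_{>n}$ be the sharp Fourier truncations of $u$ at $|\xi|=2^n$. Put $u_0=u_{\le0}$ and $u_j=u_{\le j}-u_{\le j-1}$ for $j\ge1$. Let $\cQ_n$ be a smooth radial multiplier with values in $[0,1]$, equal to $1$ for $|\xi|\le2^n$ and to $0$ for $|\xi|\ge2^{n+1}$. Set $E_n=\frac12((1-\cQ_n)u,u)$. Testing \eqref{e:NS} with $\cQ_nu$ shows that $E_n+D$ is absolutely continuous and
\[
(E_n+D)'=-\Pi_n-(\n u,(1-\cQ_n)\n u)+\langle f,(1-\cQ_n)u\rangle,\qquad \Pi_n=\int(u\cdot\n\cQ_nu)\cdot u .
\]
We estimate $\Pi_n$ in the spirit of \cite{CET,CCFS}. With $v=u_{\le n-2}$ and $h=u_{>n-2}$, integration by parts and the identity $(1-\cQ_n)(v\cdot\n v)=0$ give
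\[
\Pi_n=\int(h\cdot\n v)\cdot(1-\cQ_n)h+\int(h\cdot\n\cQ_nh)\cdot h+\frac12\int\big([v\cdot\n,\cQ_n]h\big)\cdot h .
\]
The commutator has norm at most $C\|\n v\|_\infty$ on $L^2$. By Bernstein's inequality,
\begin{equation}\label{e:flux}
|(E_n+D)'|\le CX_nd_n+o_n,\qquad X_n=\sum_{j=0}^{n+1}4^{j-n}2^{j/2}\|u_j\|_2,\quad d_n=4^n\|u_{>n-2}\|_2^2 .
\end{equation}
Here $o_n=(\|\n u\|_2+\|f\|_{-1})\|\n u_{>n}\|_2$ tends to $0$ in $L^1(0,T)$. Let $g=\|\n u\|_2^2+\|f\|_{-1}^2$. Then $o_n\le Cg$ and $\sum_nd_n\le Cg$.

\subsection{Good and bad intervals}
Divide $[0,T]$ into $4^n$ equal closed intervals, called intervals of level $n$, and put $w_n=n+1$. On such an interval $I$, \eqref{e:mod} gives
\begin{equation}\label{e:osc}
\operatorname{osc}_ID\le C2^{-n}w_n^2+C\int_Ig .
\end{equation}
For $i\le n$, let $I_i\supset I$ be the interval of level $i$, and define
\[
x_i=\sup_{I_i}X_i,\quad y_i=2^{i/2}\sup_{I_i}E_i^{1/2},\quad \mathsf d_i=2^i\int_{I_i}d_i,\quad \mathsf g_i=2^i\int_{I_i}(g-2^i)_+ .
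\]
The mean of $E_i$ over $I_i$ is at most $C\int_{I_i}g$. Its oscillation is controlled by \eqref{e:flux} and \eqref{e:osc}. Moreover $\|u_{i+2}\|_2^2\le2E_i$. Therefore
\begin{equation}\label{e:rec}
y_i^2\le C(w_i^2+\mathsf g_i+x_i\mathsf d_i),\qquad x_j\le C+C\sum_{i<j}4^{i-j}y_i .
\end{equation}

Call $I$ \emph{good} if $\mathsf d_i+\mathsf g_i^{1/2}\le3^{n-i}w_n$ for all $i\le n$. For a good interval, let $Y=\max_{i\le n}3^{i-n}x_i/w_n$. The first inequality in \eqref{e:rec} gives $y_i\le C3^{n-i}w_n(1+Y^{1/2})$. The second then gives $Y\le C(1+Y^{1/2})$. So $Y\le C$, and on good intervals
\begin{equation}\label{e:good}
X_n\le Cw_n,\qquad E_n\le C2^{-n}w_n^2 .
\end{equation}

Let $B_n$ be the number of bad intervals. Each interval of level $i$ contains $4^{n-i}$ intervals of level $n$. By Chebyshev's inequality,
\begin{equation}\label{e:bad}
2^{-n}w_n^2B_n\le C\sum_{i\le n}\Big(\frac23\Big)^{n-i}\int_0^T\big(w_nd_i+(g-2^i)_+\big)\,dt= Cw_n\sigma_n+o(1),
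\end{equation}
where $\sigma_n=\sum_{i\le n}(2/3)^{n-i}\int_0^Td_i$ is summable. In particular, the total length of the bad intervals tends to zero.

\subsection{Conclusion}
On each bad interval we apply \eqref{e:osc}. The good intervals form at most $B_n+1$ blocks of consecutive intervals. On each block we integrate \eqref{e:flux} and bound $E_n$ at the two endpoints by \eqref{e:good}. Using \eqref{e:bad}, we obtain
\[
|D(T)|\le C2^{-n}w_n^2(B_n+1)+Cw_n\int_0^Td_n+o(1)\le Cw_n\sigma_n+o(1).
\]
Since $\sum\sigma_n<\infty$ and $\sum1/w_n=\infty$, we have $\liminf w_n\sigma_n=0$. This proves Theorem \ref{t:pos}. \qed

\section{Motion of thin jets}\label{s:jets}

We return to the variables of Section \ref{s:setup} and add the parameters
\[
\theta_0=\de^4,\qquad\theta_1=\de^{10},\qquad t_c=\de^{13},\qquad t_d=\de^{-12},\qquad M=\de^{-30}.
\]
Fix $\beta=\beta_0^{100}$, where $0\le\beta_0\in C_c^\infty(1,1.01)$ is normalized by $\pi\int z^2\beta\,dz=1$. Note that $|\beta'|\le C\beta^{0.99}$. Fix also a smooth nondecreasing $H$ with $H(s)=1$ for $s\ge1$ and $H(s)+H(-s)=1$.

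A \emph{stack} consists of a base $B(z)\asymp\de^{-1}$, whose derivatives are $O^*(1)$, and of $m\le3$ layers. The layers have thicknesses $\alpha_j\ge0$, axial velocities $w_j$ and angular velocities $\Omega_j$, all functions of $(z,t)$. The interfaces are $A_0=B$ and $A_j=A_{j-1}+\alpha_j$. Given an edge width $\theta$, the field of the stack is
\begin{equation}\label{e:stack}
V=\sum_{j=1}^m(r\Omega_je_\vt+w_je_3)(H_{j-1}-H_j),\qquad H_j=H\Big(\frac{a-A_j}\theta\Big).
\end{equation}
The sets $|a-A_j|\le\theta$ are its \emph{edges}. A \emph{jet} with position $\lambda$, velocity $c$ and weight $\mathsf m$ is a layer with
\begin{equation}\label{e:jet}
\alpha=\frac{\mathsf m}{c^2\lambda}\,\beta(z/\lambda),\qquad w=cz/\lambda,\qquad\Omega=0 .
\end{equation}
The numbers $\lambda$, $|c|$ and $\mathsf m$ will always be comparable to $1$. The energy of a jet is
\begin{equation}\label{e:jetenergy}
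\tfrac12\|RV\|_2^2=R^2L\,(\mathsf m+O(\theta)).
\end{equation}
Stacks move in stages of two kinds, flights and collisions.

\subsection{Flights}
A \emph{flight} lasts a time comparable to $\e$. The base is fixed. There are one or two layers, each a jet moving by $\dot\lambda=c/\e$. Thus
\begin{equation}\label{e:free}
\e\,\p_tw_j+w_j\p_zw_j=0,\qquad \e\,\p_t\alpha_j+\p_z(w_j\alpha_j)=0 .
\end{equation}
During the first half of the flight, $\theta$ increases linearly from a value comparable to $\theta_1$ up to $\theta_0$. During the second half it decreases linearly to $\theta_1$.

\begin{lemma}\label{l:flight}
During a flight, $\int|\p_tV+\e^{-1}\cN(V)|\,da\le C\theta_0^{0.99}/\e$.
\end{lemma}

\begin{proof}
By \eqref{e:free}, the integrand vanishes off the edges. The variation of $\theta$ contributes at most $C|\dot\theta|\le C\theta_0/\e$, so we may hold $\theta$ fixed. Write $w=\sum_{k=0}^md_kH_k$, where $d_k=w_{k+1}-w_k$ and $w_0=w_{m+1}=0$. Then
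\[
\e\p_tw+w\p_zw+v\p_aw=\sum_i(\e\p_td_i+w\p_zd_i)H_i+\sum_id_i\,\p_aH_i\,\big(v-w\p_zA_i-\e\p_tA_i\big).
\]
The first sum is bounded. For the second, note that
\[
v-w\p_zA_i=-\sum_k\p_zd_k\int_0^aH_k+\sum_kd_k\,\p_z(A_k-A_i)\,H_k .
\]
On the $i$th edge, $\int_0^aH_k=(A_i-A_k)_++O(\theta)$. Also $H_k=\mathbf 1_{k<i}$ there, unless $|A_k-A_i|\le2\theta$. In that exceptional case $|\p_z(A_k-A_i)|\le C\theta^{0.99}$. So, up to $O(\theta^{0.99})$, the last display equals
\[
-\p_z\sum_{k<i}d_k(A_i-A_k)=-\p_z\sum_{j\le i}w_j\alpha_j=\e\,\p_tA_i .
\]
Since $\int|\p_aH_i|\,da=1$, the lemma follows.
\end{proof}

\subsection{Stresses that do no work}
The shear of $V=r\Omega e_\vt+we_3$ is the tangential vector $S=r\p_r\Omega\,e_\vt+\p_rw\,e_3$. What matters in the next lemma is that $|S|$ appears with a power less than $1$.

\begin{lemma}\label{l:waves}
Let $V$, a tangential field $\tau$, and their time derivatives be tame on an interval $I$ of length $t_c$. Let $\omega(a)\in[\de^{30},1]$ be a step function with one jump, and suppose that
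\[
|\Omega|\le\omega,\qquad|\tau\cdot S|\le\omega|\tau| .
\]
Then there is a divergence-free field $Z=O^*(R^{1/2})$, smooth in $x$, continuous and piecewise smooth in $t$, and zero at the ends of $I$, with the following properties. It is supported within $\de$ of $\supp\tau$ in the variables $(a,z)$. The residual
\[
F=\p_tZ+R\dv(V\otimes Z+Z\otimes V)+\dv(Z\otimes Z)-R\,\cD\tau
\]
satisfies
\begin{equation}\label{e:waves}
\frac1{R^2L}\int_I\|\n Z\|_2^2+\|\PP F\|_{-1}^2\,dt\le C\iiint|\tau|\,\omega^{1/3}(\omega+|S|)^{2/3}\,da\,dz\,dt+C\de .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: freezing the coefficients.} Divide $(a,z,t)$-space into boxes with sides comparable to $h=\de^{K_0}$, on each of which $\omega$ is constant. In this proof, $o(1)$ denotes a quantity bounded by $C\de^{-C}h^{1/2}$, with $C$ independent of $K_0$. We fix $K_0$ so large that all such errors contribute at most $\de$ to \eqref{e:waves}. After that, powers of $1/h$ are $O^*(1)$. The constant $K$ is chosen last.

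Consider one box. Let $r_0$, $\tau_0$ and $S_0$ be the values at its center, and assume $\tau_0\ne0$; otherwise we put $Z=0$ there. Let $\zeta(a,z)$ be a cutoff in the box, equal to $1$ outside a fraction $Ch$ of it. All vectors are written in the cylindrical frame. Put $\bb=\tau_0/|\tau_0|$, and let $\be$ be a unit tangential vector perpendicular to $\bb$. With $\sigma=S_0\cdot\be$, the hypothesis gives $|S_0-\sigma\be|\le\omega$. Define
\[
\Theta=(1+|\sigma|/\omega)^{1/3},\qquad k=(R\omega)^{1/2},\qquad t_p=(R\omega\Theta^2)^{-1}.
\]
Fill the time interval of the box with consecutive intervals $|t-t_0|\le t_p$, leaving a gap shorter than $2t_p=O^*(R^{-1})$.

Let $\tilde\tau$ equal $\zeta^2\tau_0$ on these intervals and $0$ on the gaps. Then $L^{-1}\int_I\|\cD(\tau-\tilde\tau)\|_{-1}^2=o(1)$, so we may replace $\tau$ by $\tilde\tau$ in $F$. We construct $Z$ on each small interval in each box separately. The pieces have disjoint interiors of support and do not interact.

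\smallskip\noindent
\emph{Step 2: one pulse.} Let $l=\lfloor kr_0\be_\vt\rfloor$ and $s=\sigma R(t-t_0)$, and set
\[
\phi=l\vt+k\be_3x_3-R\int_{t_0}^t(l\Omega+k\be_3w)\,dt',\qquad \xi=\be-se_r .
\]
Then
\begin{equation}\label{e:phase}
\n\phi=k(\xi+o(1)),\quad\p_t\n\phi=k(\p_t\xi+R\,o(1)),\quad(\p_t+RV\cdot\n)\phi=O^*(k).
\end{equation}
Let $\chi\in C_c^\infty(-1,1)$ be even and equal to $1$ on $[-\frac12,\frac12]$. We always evaluate it at $(t-t_0)/t_p$. Since $|\sigma|Rt_p=\Theta-\Theta^{-2}$, we have $|\xi|\le2\Theta$ throughout the pulse, and $|\xi|\ge c\Theta$ on the support of $\chi'$. Also $\int\chi^2|\xi|^{-2}dt\asymp t_p/\Theta$. Define
\[
A=\gamma\,\zeta\chi\Big(\frac{s\be+e_r}{1+s^2}+\frac{\bb}{\Theta}\Big),\qquad
\gamma^2=\frac{4t_pR|\tau_0|\Theta}{\int\chi^2|\xi|^{-2}dt}\asymp R|\tau_0|\Theta^2 .
\]
Then $A\cdot\xi=0$ and $|A|\le C\gamma/|\xi|$. Let $G$ be the tangential part of $\frac12A_rA$. Its $\be$-component is odd in $t-t_0$, so our choice of $\gamma$ gives
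\begin{equation}\label{e:mean}
\int_{t_0-t_p}^{t_0+t_p}\big(G-R\zeta^2\tau_0\big)\,dt=0 .
\end{equation}
Let $\Xi$ be the same integral with upper limit $t$. It is tame, because $Rt_p=O^*(1)$. Set $Z=Y+Y'$, where
\[
Y=\curl\Big(\frac{A\times\n\phi}{|\n\phi|^2}\sin\phi\Big)=\tilde A\cos\phi+A'\sin\phi,\qquad Y'=-\cD\Xi+\p_3\Xi_3\,e_r .
\]
Both fields are divergence-free, and by \eqref{e:mean} both vanish at $t_0\pm t_p$. The vector $\tilde A$ is the projection of $A$ perpendicular to $\n\phi$. So $\tilde A=A+\gamma\,o(1)$ and $\p_t\tilde A=\p_tA+\gamma R\,o(1)$. The fields $A'$, $R^{-1}\p_tA'$ and $Y'$ are tame. It follows that $Z=O^*(R^{1/2})$ and
\begin{equation}\label{e:density}
|\n Z|^2\le Ck^2\gamma^2+O^*(R),\qquad k^2\gamma^2\asymp R^2|\tau_0|\,\omega^{1/3}(\omega+|\sigma|)^{2/3}.
\end{equation}

\smallskip\noindent
\emph{Step 3: the terms linear in $Y$.} For tame $g$ and $j=1,2$, two integrations by parts and \eqref{e:n1} give
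\begin{equation}\label{e:ibp}
\|ge^{ij\phi}\|_{-1}\le\big\|g/|\n\phi|\big\|_2+O^*(k^{-2}L^{1/2}).
\end{equation}
In particular $Rge^{ij\phi}$ is negligible. By \eqref{e:phase}, the terms of $F$ that are linear in $Y$ and do not contain $Y'$ equal, up to a negligible force,
\[
\big(\p_t\tilde A+R\tilde A_rS+2R\Omega\,e_3\times\tilde A\big)\cos\phi .
\]
We now use Orr's identity
\[
\p_s\Big(\frac{s\be+e_r}{1+s^2}\Big)+\frac{\be}{1+s^2}=\frac{2\xi}{(1+s^2)^2}.
\]
It shows that the bracket has the form $Rg\n\phi+\rho$, with $g$ tame and
\[
|\rho|\le C\gamma\big(t_p^{-1}|\chi'|+R\omega\big)/|\xi|+\gamma R\,o(1).
\]
The term $Rg\n\phi\cos\phi=\n(Rg\sin\phi)-R\sin\phi\,\n g$ is negligible. For $\rho$, the lower bound on $|\xi|$ on the support of $\chi'$ gives
\[
|\rho|/|\n\phi|\le C\gamma R\omega/k+R\,o(1)=Ck\gamma+R\,o(1).
\]
By \eqref{e:ibp}, the contribution of $\rho\cos\phi$ is bounded by the same density as in \eqref{e:density}.

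\smallskip\noindent
\emph{Step 4: the remaining terms.} We have
\[
Z\otimes Z=\tfrac12\tilde A\otimes\tilde A\,(1+\cos2\phi)+O^*(R^{1/2}).
\]
The oscillating part has negligible divergence, because $\tilde A\cdot\n\phi=0$. The other part equals $\frac12A\otimes A+R\,o(1)$. By (N2), $\frac12\dv(A\otimes A)-\cD G$ is negligible. By construction,
\[
\p_tY'+\cD G=R\,\cD\tilde\tau+O^*(1).
\]
Finally, $R\dv(V\otimes Y'+Y'\otimes V)$ is negligible by (N2) and (N1), since $V_r=0$ and $Y'_r=O^*(L^{-1})$.

There are $O^*(1)$ boxes, so the negligible terms remain negligible after summation. Summing the density in \eqref{e:density} gives a Riemann sum bounded by the right side of \eqref{e:waves}, up to $o(1)$.
\end{proof}

\subsection{Collisions}
A \emph{collision} lasts a time $t_c$, with $B=\de^{-1}$ and $\theta=\theta_1$. The thicknesses are fixed multiples of one function $\beta(z/\lambda)$, with coefficients comparable to $1$. Initially each $w_j$ is a bounded multiple of $z$ and each $\Omega_j$ is zero.

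Two adjacent layers $i$ and $i+1$ take part, and any other layer is unchanged. We also allow the top layer to be a \emph{wall}, whose axial velocity stays zero. A collision with a wall is called a \emph{bounce}.

Let $d$ be the initial value of $w_i-w_{i+1}$, and let $I_j=\alpha_j(A_{j-1}+A_j)$ be the moment of inertia of layer $j$. Put
\[
\alpha_*=\frac{\alpha_i\alpha_{i+1}}{\alpha_i+\alpha_{i+1}}\quad(\alpha_*=\alpha_i\text{ for a bounce}),\qquad I_*=\frac{I_iI_{i+1}}{I_i+I_{i+1}} .
\]
Let $s$ increase linearly in time from $0$ to $\pi$. The transferred momentum and angular momentum are
\[
P=\alpha_*d\,(1-\cos s),\qquad Q=(\alpha_*I_*)^{1/2}d\,\sin s .
\]
We subtract $P/\alpha_i$ from $w_i$. Except in a bounce, we add $P/\alpha_{i+1}$ to $w_{i+1}$. We set $\Omega_i=-Q/I_i$ and $\Omega_{i+1}=Q/I_{i+1}$. The factor $\beta$ cancels in these quotients, so they are smooth. Moreover $|\Omega_j|+|\p_z\Omega_j|\le C\de^{1/2}$.

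The jumps across the interface $A_i$ are $[w]=-d\cos s$ and $[\Omega]=Q/I_*$. Hence
\begin{equation}\label{e:neutral}
\dot P\,[w]+\dot Q\,[\Omega]=0 .
\end{equation}
At the end the swirl is gone, and the axial velocities have undergone an elastic collision. A bounce reverses $w_i$.

The momentum taken by a wall is stored far from the axis. Let $\zeta(z)=H(\beta(z/\lambda)/(C_1\theta_1)-2)$, with $C_1$ so large that every layer is thicker than $10\theta_1$ on $\supp\zeta$. Let $\psi(a)=M^{-1}\psi_0(a/M)$, where $\psi_0\in C_c^\infty(1,2)$ has integral $1$. During a bounce we add the \emph{wake} $\zeta P\psi\,e_3$ to $V$. After the bounce, the wake decreases linearly to zero over the time $t_d$.

\begin{proposition}\label{p:cost}
Suppose that $V$ consists, at each time, of at most one stack in flight or collision and of $N(t)\le C\de^{-9}$ wakes. Then there is a field $Z$, supported in the collisions and given by Lemma \ref{l:waves}, with the following property. On any time interval, the cost of $u=\PP(RV)+Z$ is at most $C\de^{1/3}$ times the number of stages and wakes that meet the interval.
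\end{proposition}

\begin{proof}
We use Lemma \ref{l:slender}, the bound \eqref{e:n2}, and $\|\n\PP V\|_2\le\|\n V\|_2$. Since $\p_r=r\p_a$ and $r^2\asymp\de^{-1}$, a stack satisfies $\|\n V\|_2^2\le CL/(\de\theta)$.

\smallskip\noindent
\emph{Flights.} By Lemma \ref{l:flight}, the cost of a flight is at most
\[
C\,\frac{\theta_0^{1.98}}{\e}\log L+C\,\frac{\e}{\de\theta_0}\log\frac1\de\le C\de^{1/3}.
\]

\smallskip\noindent
\emph{Wakes.} The wakes lie in $M\le a\le2M$, so they do not change $\cN(V)$ on the stack. On their own support, $\int|\cN(V)|\,da\le CN^2/M$. Their decay contributes at most $CN/t_d$ to $\int|\p_tV|\,da$. Their cost per unit time is therefore at most
\[
C\log L\,\Big(\frac N{t_d}+\frac{N^2}{\e M}\Big)^2+C\frac{N^2}{M^2}\le C\de^2\,\frac N{t_d}.
\]
This is $C\de^2$ for each wake. The growth of a wake is handled with its bounce.

\smallskip\noindent
\emph{Collisions.} On the stack, the first three terms of $\cN(V)$ are bounded in $L^1(da)$. The last term is $O(\de)$ and is supported in $a\le C/\de$, so we use \eqref{e:n1} for it. These terms and the dissipation of the stack cost at most
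\[
Ct_c\e^{-2}\log L+Ct_c/(\de\theta_1)\le C\de^{1/3}.
\]
It remains to cancel $\p_tV$.

Let $w^\sharp$ and $\Omega^\sharp$ be the piecewise constant profiles obtained from \eqref{e:stack} as $\theta\to0$. Define the fluxes
\[
F_3(a)=-\int_0^a\p_tw^\sharp\,da',\qquad F_\vt(a)=-\int_0^a2a'\,\p_t\Omega^\sharp\,da' .
\]
The pair $(F_\vt,F_3)$ vanishes for $a\le A_{i-1}$ and equals $(\dot Q,\dot P)$ at $A_i$. For $a\ge A_{i+1}$ it equals $(0,\dot P)$ in a bounce and vanishes otherwise.

We make the fluxes constant across the edges. Take a smooth $\eta$ with values in $[0,1]$, equal to $1$ on $[-2,2]$ and supported in $(-4,4)$. Put
\[
\Lambda=a-\sum_j(a-A_j)\,\eta\Big(\frac{a-A_j}{\theta_1}\Big),\qquad
\tau_\vt=\frac{\zeta F_\vt(\Lambda)}{r^2},\qquad\tau_3=\frac{\zeta F_3(\Lambda)}{r}\int_a^\infty\psi .
\]
Then $\tau$ and $\p_t\tau$ are tame, and $|\tau|\le C/(rt_c)$.

Apart from the decay of older wakes, $\p_tV+\cD\tau$ is bounded by $C/t_c$. It vanishes except within $4\theta_1$ of an interface, or on the part of the stack where $\zeta\ne1$. For each $z$ this set has $a$-measure at most $C\theta_1$. So this remainder costs at most $C\theta_1^2t_c^{-1}\log L\le\de$.

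We claim that $\tau\cdot S=0$ on the stack. Off the edges, $S=0$. On the edge at $A_i$,
\[
\tau\cdot S=\zeta\,\p_aH_i\,\big(\dot Q[\Omega]+\dot P[w]\big)=0
\]
by \eqref{e:neutral}. On the outer edge of a wall, $\tau$ is axial and $S$ is azimuthal. On the other edges, $\tau=0$. This proves the claim. On the wakes we have $|S|\le CNM^{-3/2}\le\de^{30}$.

So Lemma \ref{l:waves} applies, with $\omega=C\de^{1/2}$ for $a\le\de^{-1}+C$ and $\omega=\de^{30}$ beyond. The outer region contributes at most $C\de^{30}M^{1/2}=C\de^{15}$ to \eqref{e:waves}. In the inner region, $\tau$ is supported in an $a$-interval of bounded length. There $\int|\tau|\,dt\le C\de^{1/2}$ and $\int(\omega+|S|)\,da\le C\de^{-1/2}$. By the pointwise bound on $\tau$ and H\"older's inequality, this region contributes at most
\[
C\de^{1/2}\cdot\de^{1/6}\cdot(\de^{-1/2})^{2/3}=C\de^{1/3}.
\]
The only term left is $\dv(Z\otimes\n\pi+\n\pi\otimes Z)$, which is negligible by (N1).
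\end{proof}

\subsection{Acceleration and splitting}
Let $\mathsf g=1+\sqrt2$ and $b=2^{-1/2}$. Given a jet of thickness $\alpha$, regard the fluid just above it as a layer at rest of thickness $\alpha/\mathsf g^2$. Put a wall of thickness $\alpha$ on top. Collide the first two layers, bounce the second, and collide the first two again. In units of the original velocity, the two velocities evolve as
\[
(1,0)\ \to\ (b,\,1+b)\ \to\ (b,\,-1-b)\ \to\ (0,\,\mathsf g).
\]
The result is a jet with the same position and weight, and with velocity $\mathsf gc$, on the base $\de^{-1}+\alpha$. We call these three stages an \emph{acceleration}.

By \eqref{e:stack}, a jet of weight $1$ is also a stack of two jets of weight $\frac12$. We put a wall on top and bounce the upper jet. The two halves then move in opposite directions. We call this a \emph{splitting}.

\section{A Cantor set of singular times}\label{s:cantor}

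\subsection{Construction of the solution}
Fix $K$ as above, and let $n_0$ be large. For $n\ge n_0$, take $\de_n=n^{-12}$, and let $R_n$ and $\e_n$ be the corresponding parameters. Define
\[
m_n=2^{n_0-n},\qquad\ell_n=\frac{m_n}{\e_nR_n^3},\qquad L_n=\e_nR_n\ell_n,\qquad \tau_n=\e_n\ell_n^2=m_n^2\de_n^{6K-6}.
\]
In generation $n$ we use the fields of Section \ref{s:jets} with $\de=\de_n$, rescaled by $u\mapsto\ell_n^{-1}u(x/\ell_n,t/\ell_n^2)$. This scaling preserves \eqref{e:NS}. It turns the unit $R^2L$ of energy and cost into $m_n$, and the unit $\e$ of time into $\tau_n$. Now $z=x_3/L_n$. We have
\[
\tau_{n+1}\le\tfrac14\tau_n,\qquad L_{n+1}/L_n\in[0.49,0.5],\qquad \frac{R_{n+1}/\ell_{n+1}}{R_n/\ell_n}\in(1,\mathsf g),
\]
since the last ratio tends to $2$.

A \emph{node} of generation $n$ begins with a jet of weight $1$ at $\lambda=\frac32$, with $-c\in[1/\mathsf g,\mathsf g]$. It then performs the following steps.
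\begin{enumerate}
\item The jet flies to $\lambda=\frac65$, and is accelerated if $|c|<1$. Now $-c\in[1,\mathsf g]$.
\item The jet flies to $\lambda=1$ and splits.
\item The halves fly to $\lambda_-=\frac32L_{n+1}/L_n$ and $\lambda_+=2-\lambda_-$. The first half leaves the node.
\item The second half moves back and forth between $\lambda_+$ and $1$, bouncing at each end. This continues until it has just bounced at $\lambda_+$ and the age of the node exceeds $J\tau_n$. It then flies to $\lambda_-$ and leaves the node.
\end{enumerate}
In the flights of steps (1) and (2), the initial and final $z$-supports of the jet are disjoint. We choose a base that agrees with the given one on the first and equals $\de_n^{-1}$ on the second. In all other flights $B=\de_n^{-1}$.

By \eqref{e:jet}, a departing jet has weight $1$ and position $\frac32$ in the units of generation $n+1$. Its velocity in those units satisfies $-c\in[1/\mathsf g,\mathsf g]$. Its base and edge width are comparable to $\de_{n+1}^{-1}$ and $\de_{n+1}^{10}$. So it begins a node of generation $n+1$. We start at time $0$ with one node of generation $n_0$, with $c=-1$. This produces a binary tree with $1/m_n$ nodes in generation $n$.

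The first child of a node begins before the age $C_0\tau_n$, and the second between the ages $J\tau_n$ and $(J+C_0)\tau_n$. Here $C_0$ does not depend on $J$, and we take $J=2C_0+2$. Each node then has a bounded number of stages.

To a node that begins at time $t_*$ we attach the interval $[t_*,t_*+2J\tau_n]$. It contains the intervals of both children, and these are at least $\tau_n$ apart. The nested intervals define a Cantor set $\Sigma$. Let $\mu$ give mass $m_n$ to each interval of generation $n$. Two facts follow from the gaps and from $\tau_{k+1}\le\tau_k/4$.
\begin{enumerate}
\item[(C1)] An interval shorter than $\tau_k$ meets at most one interval of generation $k+1$.
\item[(C2)] For $X\ge1$, an interval of length $X\tau_n$ meets at most $CX^{1/2}$ intervals of generation $n$.
\end{enumerate}
A wake lasts a time $\de_n^{-18}\tau_n$ after its bounce. By (C2), at most $C\de_n^{-9}$ wakes of generation $n$ exist at any time. So Proposition \ref{p:cost} applies to each generation as a whole.

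Let $u_n=U_n+\n\pi_n$ be the resulting field, where $U_n$ is the rescaling of $RV+Z$. Define
\[
u^N=\sum_{n=n_0}^Nu_n,\qquad u=\lim_{N\to\infty}u^N .
\]
Choose $T$ after $\Sigma$ and after all wakes have vanished.

\subsection{Convergence and the force}
The jumps of $u_n$ at departures cancel those of $u_{n+1}$ at arrivals. So $u^N$ jumps only when a jet leaves generation $N$. Since $\|u_n(t)\|_2^2\le Cm_n$, the series converges uniformly in $L^2$ and the jumps tend to zero. Hence $u\in C([0,T];L^2)$.

We next estimate the interaction of different generations. In its own units, generation $n$ lies in $0.73\le z\le1.52$, and its wakes lie in $1\le z\le1.3$. If generation $n+1$ has a stack, then generation $n$ has only wakes and possibly a waiting jet, and it lies in $z\ge0.99$. Otherwise all later generations lie in $x_3\le0.65L_n$. In both cases,
\[
\operatorname{dist}(\supp U_n(t),\supp U_k(t))\ge cL_n\qquad\text{for }k>n .
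\]
The potential $\pi_k$ is generated by the axial part of the rescaled field $RV$, whose $L^1$ norm is at most $C\de_k^{-15}L_k^2$. The kernel of $\PP$ is $O(|x|^{-3})$. So on $\supp U_n$,
\begin{equation}\label{e:cross}
\sum_{k\ne n}|\n\pi_k|\le C\sum_{k\ne n}\frac{\de_k^{-15}L_k^2}{\max(L_k,L_n)^3}\le\frac{C\de_n^{-15}}{L_n}=O^*(R_n^{-1})\,\ell_n^{-1}.
\end{equation}

Put $b_n^N=\sum_{k\le N,\,k\ne n}\n\pi_k$. The interaction of two gradients is a gradient. Therefore, between its jumps, $u^N$ solves \eqref{e:NS} with the force $f^N=\sum_{n\le N}f_n^N$, where
\[
f_n^N=\PP(\p_tu_n+u_n\cdot\n u_n)-\Delta u_n+\PP\dv(U_n\otimes b_n^N+b_n^N\otimes U_n).
\]
By \eqref{e:cross} and (N1), the last term is negligible in generation $n$. Say that a node is \emph{active} in $I$ if one of its stages or wakes meets $I$. Proposition \ref{p:cost} gives
\begin{equation}\label{e:gen}
\int_I\|\n u_n\|_2^2+\|f_n^N\|_{-1}^2\,dt\le Cn^{-4}m_n\,\#\{\text{nodes of generation $n$ active in }I\}.
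\end{equation}
For $I=[0,T]$ the right side is $Cn^{-4}$, whose square root is summable. Thus $u^N\to u$ in $L^2H^1$, and $f^N\to f$ in $L^2\dot H^{-1}$, with $\|f\|_{L^2\dot H^{-1}}\le C/n_0$.

The jumps of $u^N$ are Leray projections of $2/m_N$ jets. Their total $L^1$ norm before projection is at most $C\de_N^{-15}L_N^2/m_N$, which tends to $0$. So $u$ is a weak solution of \eqref{e:NS}.

\subsection{The defect and the main result}
Let $We_3$ be a jet leaving generation $N$ at time $t$, and write $\PP(We_3)=We_3+\n\pi$. Let $u^\pm$ be the values of $u^N$ just after and just before $t$. By \eqref{e:jetenergy} and the proof of Lemma \ref{l:slender},
\[
\tfrac12\|W\|_2^2=m_{N+1}(1+o(1)),\qquad\|\n\pi\|_2^2=-\int W\p_3\pi=o(m_N),
\]
uniformly as $N\to\infty$. By the Sobolev inequality, $\|\pi\|_2\le\|W\|_{-1}\le CL_N\|W\|_2=o(m_N)$.

On $\supp W$, the field $u^+$ consists only of potential parts. It has size $O^*(1)\ell_N^{-1}$ there, so $\int|u^+||W|=o(m_N)$. Let $\varphi$ be a test function or the constant $1$. Since $\int\varphi\,u^+\cdot\n\pi=-\int\pi\,u^+\cdot\n\varphi$, we obtain
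\[
\frac12\int\varphi\,\big(|u^-|^2-|u^+|^2\big)\,dx=m_{N+1}\big(\varphi(0,t)+o(1)\big).
\]

Between its jumps, $u^N$ satisfies the local and global energy equalities. All terms in them converge, because $u^N\to u$ in $L^\infty L^2\cap L^2H^1$ and $f^N\to f$ in $L^2\dot H^{-1}$. The jump times are the left endpoints of the intervals of generation $N+1$. So the left side of \eqref{e:local} equals $\int\varphi(0,t)\,d\mu(t)$, and $D(t)=\mu([0,t])$. In particular, $u$ is a suitable Leray--Hopf solution. Also $u(T)=0$, and $E(0)\to1$ as $n_0\to\infty$. Taking $n_0$ large gives (ii) and the bound on $f$.

Near a time outside $\Sigma$, only finitely many generations are active. Away from $x=0$, all late generations reduce to their potential parts, which are summable as in \eqref{e:cross}. This proves (i).

Before rescaling, every norm of $u_n$ that we use is bounded by a power of $n$. After rescaling,
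\begin{equation}\label{e:ptwise}
\|u_n(t)\|_p\le Cn^C2^{n(1-3/p)},\qquad\|\n u_n(t)\|_2^2+\|f_n^N(t)\|_{-1}^2\le Cn^C2^n .
\end{equation}
Here and below the exponent of $n$ is absolute, while the prefactors may depend on $n_0$ and $p$. Generation $n$ is active on a set of times of measure at most $Cn^C2^{-n}$. So $\|u_n\|_{L^qL^p}\le Cn^C2^{n(1-3/p-1/q)}$, which proves (iv).

Finally, let $I$ be an interval with $\tau_{k+1}\le|I|<\tau_k$. By (C1), $\mu(I)\le C2^{-k}$. For $n\le k$, \eqref{e:ptwise} bounds the left side of \eqref{e:gen} by $Ck^C2^{-k}$. For $n>k$, (C1) and (C2) show that at most $2^{n-k}+C\de_n^{-9}$ nodes of generation $n$ are active in $I$. So the left side of \eqref{e:gen} is at most $C(n^{-4}2^{-k}+n^C2^{-n})$. Summing the square roots over $n$ gives
\[
\int_I\|\n u\|_2^2+\|f\|_{-1}^2\,dt\le Ck^C2^{-k}.
\]
By \eqref{e:defect}, the oscillation of $E$ on $I$ is at most $Ck^C2^{-k}$. Since $2^{-k}\le Ck^C|I|^{1/2}$ and $k\le C\log(1/|I|)$, this gives (iii). Theorem \ref{t:main} is proved. \qed

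\begin{remark}
We have not tried to optimize $\kappa$. Theorem \ref{t:pos} shows that every counterexample needs $\kappa>2$. We do not know the exact power of the logarithm at which the energy equality first fails.
\end{remark}

\end{document}
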